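# A short proof of Atiyah duality for Sinha's model of knot spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriya identified the Spanier–Whitehead dual of Sinha's model for knots in a closed manifold with a comodule of Thom spectra relative to fat diagonals, compatibly with products. We give a simpler proof. We thicken the fat diagonal so that doubling a point becomes a linear map which avoids it, and we use a form of R. Cohen's model that needs no tubular neighborhoods. The resulting comodule is strictly associative, and the comparison consists of two maps.

## 1. Introduction

Sinha [S1] described spaces of knots by cosimplicial spaces built from compactified configuration spaces. For knots in a closed manifold, Moriya [M1] replaced the duals of these spaces by Thom spectra relative to fat diagonals, in a way that respects products and the doubling of points. This duality underlies his spectral sequence for $H^*(\mathrm{Emb}(S^1,M))$. We give it a new proof.

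Let $M$ be a closed smooth manifold of positive dimension, and let $\widehat M$ be its unit tangent bundle. Let $\nu$ be a tubular neighborhood of an embedding $\widehat M\to\mathbb R^K$. Let $\Delta_{pq}\subset\widehat M^n$ be the set where the $p$-th and $q$-th points of $M$ agree. For a graph $G$ on $\{1,\dots,n\}$, let $\Delta_G$ be the intersection of the $\Delta_{pq}$ over the edges of $G$. Let $\Delta_{\rm fat}$ be the union of all the $\Delta_{pq}$.

Sinha's compactifications $\mathcal C(n)$ of $\widehat M^n-\Delta_{\rm fat}$ form a right module over the little intervals operad $\mathcal D_1$. Their duals therefore form a left comodule $\mathcal C^\vee$. Section 2 recalls these notions.

**Theorem 1.1** ([M1, Theorem 1.1]; Theorems 4.1 and 4.2 below). *There is a left $\mathcal D_1$-comodule $\mathcal{TH}_M$ of non-unital commutative symmetric ring spectra with the following properties.*

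1. *$\mathcal{TH}_M(n)$ is a relative version of Cohen's non-unital model [C], and it is a model of*
$$\Sigma^{-nK}\,Th(\nu^n)/Th(\nu^n|_{\Delta_{\rm fat}}).$$
2. *$\mathcal{TH}_M$ and $\mathcal C^\vee$ are connected by a zigzag of $\pi_*$-isomorphisms of comodules of such ring spectra. All terms of the zigzag are strongly semistable.*

The applications in [M1] also use the way in which $\mathcal{TH}_M$ is assembled from diagonals. We prove that as well.

**Theorem 1.2** (Proposition 3.9 and Theorem 4.1). *The comodule $\mathcal{TH}_M$ is a quotient $\widetilde{\mathcal{TH}}/\mathcal{TH}_{\rm fat}$, and there are ideals $\mathcal{TH}_{pq}\subset\widetilde{\mathcal{TH}}(n)$ with the following properties.*

1. *Their union is level equivalent to $\mathcal{TH}_{\rm fat}(n)$. Their intersection $\mathcal{TH}_G$ over the edges of $G$ is a model of $\Sigma^{-nK}Th(\nu^n|_{\Delta_G})$, compatibly with inclusions of graphs.*
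2. *An operation which relabels the points by a surjection $\phi$ sends $\mathcal{TH}_{pq}$ into $\mathcal{TH}_{\phi p,\phi q}$ if $\phi p\ne\phi q$, and to the base point otherwise.*

*All the comodule structures are pulled back from the associative operad.*

The difficulty is that doubling a point lands in the diagonal which is to be collapsed. In [M1] the two copies are moved apart along a geodesic. This is associative only up to homotopy, and it leads to expanding embeddings, tubular radii rescaled under each operation, metric estimates, and a zigzag of five maps. Variants for long knots appear in [M2, M3].

We leave the two copies in place. Instead we treat the differences $x_q-x_p$ as additional coordinates $w_{pq}$, which gives a thickening $W(n)$ of $\widehat M^n$. In it the diagonal $\Delta_{pq}$ is replaced by the set $|w_{pq}|<1$. Doubling a point sets the new coordinate equal to the tangent vector at that point. This operation is linear and strictly associative, and it avoids the new diagonal because the vector has length one. Moreover, the complement of the thickened fat diagonal is exactly $\mathcal C(n)$. All compatibilities thus become identities between linear maps. It remains to check that the thickening has the correct homotopy types, which we do by a convexity argument (Lemma 2.3).

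Several ingredients are borrowed. The subspectra indexed by graphs and their Čech complex are Moriya's, who follows Bendersky and Gitler [BG]. Describing a Thom spectrum by pairs of an embedding and a point is due to Cohen [C]. So are the product, the duality map, and the use of linear embeddings. Replacing a Thom space by the cofiber of a complement goes back to Dold and Puppe [DP]. Lemma 2.3 for complete graphs is a theorem of Sinha [S2], proved there by a different method. Related dualities for operads and their modules were obtained by Ching and Salvatore [CS] and by Malin [Ma].

The proof uses Alexander duality and textbook homotopy theory, and no result of [M1]. Section 5 derives the Čech resolution needed for the applications in [M1]. Those applications are not reproved here.

## 2. Preliminaries

### 2.1. Notation and terminology

- We put $\underline n=\{1,\dots,n\}$. A graph is a set of unordered pairs $e=pq$ of distinct elements of $\underline n$. For subobjects $Y_e$ of an object, indexed by such pairs, we write
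$$Y_G=\bigcap_{e\in G}Y_e,\qquad Y^G=\bigcup_{e\in G}Y_e,\qquad Y_{\rm fat}=\bigcup_e Y_e .$$
Here $Y_\emptyset$ is the whole object.

- We fix an embedding $M\subset\mathbb R^N$, so that $\widehat M\subset\mathbb R^{2N}$. Any two normal bundles of $\widehat M$ are stably isomorphic, so we may take $K=2N$ and use this embedding to define $\nu$. We put $L=L(n)=\widehat M^n$ and write its points as $z=(x_p,y_p)_p$. For $v\neq0$ we put $\theta(v)=v/|v|$.

- Spectra are symmetric spectra of compactly generated spaces [MMSS], and $X^\vee=\mathrm{Map}(X,\mathbb S)$. A *ring* is a commutative symmetric ring spectrum, not necessarily unital.

- A spectrum $T$ is *strongly semistable* if, for some $\alpha>1$ and all large $k$, the map $\pi_iT_k\to\pi_{i+1}T_{k+1}$ is bijective for $i\le\alpha k$. Its naive homotopy groups are then the true ones [HSS, §5.6]. We call such a $T$ a *model* of a prespectrum $P$ if $T$ and $P$ are connected by $\pi_*$-isomorphisms of prespectra. The prespectrum $\Sigma^{-m}Y$ has spaces $S^{k-m}\wedge Y$ for $k\ge m$.

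- For spaces $B\subset A$ we put $Q(A,B)=|\mathrm{Sing}\,A|/|\mathrm{Sing}\,B|$, with $Q(A,\emptyset)=|\mathrm{Sing}\,A|_+$. Its reduced homology is $H_*(A,B)$. There are strictly associative and commutative products
$$Q(A,B)\wedge Q(A',B')\to Q(A\times A',\,B\times A'\cup A\times B').$$
In particular the spaces $\mathbb S'_k=Q(\mathbb R^k,\mathbb R^k-0)$ form a commutative monoid in symmetric sequences. The singular simplex $[-1,1]$ gives a map $S^1\to\mathbb S'_1$. Its powers form a map of commutative monoids $\mathbb S\to\mathbb S'$, which is a level equivalence by the Künneth theorem.

- We use **Alexander duality** in the following form [Sp, Theorem 6.2.17]. For compact sets $A\subset X\subset\mathbb R^m$ there is an isomorphism
$$H_i(\mathbb R^m-A,\mathbb R^m-X)\cong\check H^{m-i}(X,A),$$
natural for inclusions of pairs. For $A=\emptyset$, its composite with $\check H^*(X)\to H^*(X)$ is, up to sign, the slant product with the pullback of a generator of $H^m(\mathbb R^m,\mathbb R^m-0)$ along $(v,x)\mapsto v-x$. On compact spaces, Čech cohomology $\check H^*$ is homotopy invariant and has Mayer–Vietoris sequences for closed subsets. It agrees with singular cohomology when the space has the homotopy type of a finite complex.

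### 2.2. Comodules and Sinha's compactification

A *left $\mathcal D_1$-comodule of rings* consists of rings $X(n)$, $n\geq1$, with actions of $\Sigma_n$, and of operations
$$\circ_i:\mathcal D_1(h)_+\wedge X(n+h-1)\to X(n).$$
Each point of $\mathcal D_1(h)$ must act by ring maps. The unit, associativity and equivariance axioms are dual to those for a right module over a non-symmetric operad. All our comodules arise in the following way.

**Definition 2.1.** Let $\mathsf{Sur}$ be the category with objects $\underline n$, $n\ge1$, whose morphisms are surjections with a total order $\prec$ on each fiber. The fibers of a composite are ordered lexicographically (compare [PR]).

A functor from $\mathsf{Sur}$ to rings defines a $\mathcal D_1$-comodule. A permutation $\sigma$ acts on the right through the morphism $\sigma^{-1}$. Every point of $\mathcal D_1(h)$ acts in the $i$-th place through the monotone surjection whose $i$-th fiber is $i\prec\dots\prec i+h-1$. The comodule axioms are then identities in $\mathsf{Sur}$. Natural transformations give maps of comodules.

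**Definition 2.2.** Let $R(n)$ be the vector space of arrays $(w_{pq})_{p\ne q}$ in $\mathbb R^N$ with $w_{qp}=-w_{pq}$. Put $V(n)=\mathbb R^{nK}\times R(n)$.

For a morphism $\phi:\underline a\to\underline b$, define $\phi^*:V(b)\to V(a)$ by
$$(\phi^*z)_p=z_{\phi p},\qquad
(\phi^*w)_{pq}=\begin{cases}w_{\phi p,\phi q}&\phi p\ne\phi q,\\ y_{\phi p}&\phi p=\phi q,\ p\prec q,\\ -y_{\phi p}&\phi p=\phi q,\ q\prec p.\end{cases}$$
These maps are linear and injective, and $(\psi\phi)^*=\phi^*\psi^*$.

*Sinha's compactification* $\mathcal C(n)\subset V(n)$ is the closure of the set of points $(z,(\theta(x_q-x_p)))$ with $z\in L-\Delta_{\rm fat}$.

We have $\phi^*\mathcal C(b)\subset\mathcal C(a)$. For a configuration of distinct points, one sees this by spreading each fiber of $\phi$ along a short curve with the given tangent vector and letting the curves shrink. The general case follows by continuity. Hence $n\mapsto\mathcal C(n)^\vee$ is a functor from $\mathsf{Sur}$ to rings. This is the comodule $\mathcal C^\vee$, written $(\mathcal C_{\langle[M]\rangle})^\vee$ in [M1].

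For a graph $G$, embed $L-\Delta^G$ in $L\times(S^{N-1})^G$ by recording $\theta(x_q-x_p)$ for $pq\in G$, $p<q$. Let $\mathcal C_G$ be the closure of the image. Since $L-\Delta_{\rm fat}$ is dense in $L-\Delta^G$, the space $\mathcal C_G$ is the image of the compact space $\mathcal C(n)$ under the projection which forgets the other directions.

**Lemma 2.3.** *The inclusion $L-\Delta^G\to\mathcal C_G$ is a homotopy equivalence.*

*Proof.* This inclusion is pulled back along the fiber bundle $L\to M^n$ from the analogous inclusion $M_G\to\overline M_G$ without tangent vectors. It suffices to treat the latter.

Choose a smooth retraction $r$ onto $M$, defined on the $\tau_0$-neighborhood of $M$ for some $\tau_0<1$. For $c=(x,u)\in\overline M_G$ and $0<\tau\le\tau_0$, consider the set of $v\in(\mathbb R^N)^n$ satisfying
$$|v_p-x_p|<\tau\quad(p\in\underline n),\qquad
\langle v_q-v_p,u_{pq}\rangle>(1-\tau)|v_q-v_p|\quad(pq\in G).$$
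This set is convex. It is nonempty because $c$ is a limit of points of $M_G$. For fixed $v$, the conditions are open in $(c,\tau)$. A partition of unity therefore gives a continuous solution $v(c,\tau)$. Put $h(c,\tau)=(r(v_p(c,\tau)))_p\in M^n$.

Suppose that $(c_i,\tau_i)\to(c,0)$, where $\tau_i>0$ and $c=(x,u)$. We claim that $h(c_i,\tau_i)$ eventually lies in $M_G$ and converges to $c$ in $\overline M_G$. Along this sequence $v_p\to x_p$, and $\theta(v_q-v_p)\to u_{pq}$ for $pq\in G$. If $x_p\ne x_q$, then $\theta(r(v_q)-r(v_p))\to\theta(x_q-x_p)=u_{pq}$. If $x_p=x_q$, then $u_{pq}$ is a limit of secant directions, so it is tangent to $M$ at $x_p$. Since $r$ is $C^1$,
$$\frac{r(v_q)-r(v_p)}{|v_q-v_p|}\longrightarrow Dr_{x_p}(u_{pq})=u_{pq}.$$
This proves the claim.

As $\overline M_G$ is compact, we may decrease $\tau_0$ so that $h$ takes all its values in $M_G$. By the claim, setting $h(c,0)=c$ extends $h$ to a homotopy of $\overline M_G$. This homotopy preserves $M_G$, so $h(-,\tau_0)$ is a homotopy inverse of the inclusion. ∎

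## 3. The comodule $\mathcal{TH}_M$

### 3.1. A model of a Thom spectrum

**Definition 3.1.** Let $V$ be a finite-dimensional real vector space. For a compact set $X\subset V$, let $O_k(X)$ be the space of injective affine maps $f:V\to\mathbb R^k$ with no zero on $X$. It is open in the space $O_k(\emptyset)$ of all injective affine maps. For an open subset $Z$ of $X$, put
$$T(X|Z)_k=Q\bigl(O_k(X-Z),\,O_k(X)\bigr),\qquad T(X)=T(X|X).$$
The group $\Sigma_k$ permutes the coordinates of $\mathbb R^k$. Concatenation $(f,f')\mapsto(x\mapsto(f(x),f'(x)))$, with points of $\mathbb R^l$ regarded as constant maps, defines
$$\mathbb S'_l\wedge T(X|Z)_k\to T(X|Z)_{l+k},\qquad T(X|Z)_k\wedge T(X)_l\to T(X|Z)_{k+l}.$$
These are well defined because $(f,f')$ vanishes only where both $f$ and $f'$ do. Concatenation is associative, and it is commutative up to the block permutation. So the first maps make $T(X|Z)$ a spectrum. The second maps are $\mathbb S$-bilinear, and they make $T(X)$ a ring in which $T(X|Z)$ is an ideal.

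To compare with Cohen's model, write $f=v-\iota$, where $\iota$ is a linear embedding and $v\in\mathbb R^k$. Then $T(X)_k$ consists of pairs $(\iota,v)$ modulo those with $v\notin\iota(X)$, and $T(X|Z)$ is the part lying over $Z$. Taking the quotient of singular complexes makes Cohen's tubular radius unnecessary.

**Lemma 3.2.**

1. *$T(X)/T(X|Z)=T(X-Z)$ as rings, and $T(X|Z)\cap T(X|Z')=T(X|Z\cap Z')$.*
2. *For finitely many $Z_i$, the inclusion $\bigcup_iT(X|Z_i)\subset T(X|\bigcup_iZ_i)$ is a level equivalence.*
3. *Let $\lambda:V'\to V$ be linear and injective, with $\lambda(X')\subset X$. Then $f\mapsto f\lambda$ defines a ring map $T(X)\to T(X')$, functorially in $\lambda$. It sends $T(X|Z)$ into $T(X'|X'\cap\lambda^{-1}Z)$.*

*Proof.* Parts (1) and (3) follow directly from the definition. An injective map has at most one zero, so the open sets $O_k(X-Z_i)$ cover $O_k(X-\bigcup_i Z_i)$. Part (2) now follows from the theorem on small singular simplices. ∎

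Identify $V$ with $\mathbb R^m$, and put $D(X|Z)=Q(V-(X-Z),V-X)$. Sending $v$ to the map $x\mapsto v-x$ defines $D(X|Z)\to T(X|Z)_m$.

**Lemma 3.3.** *$T(X|Z)$ is strongly semistable, and $\Sigma^{-m}D(X|Z)\to T(X|Z)$ is a $\pi_*$-isomorphism.*

*Proof.* Put $A=X-Z$ and $D=D(X|Z)$. Let $k=m+l$ with $l\ge3$. Taking linear parts makes $(O_k(A),O_k(X))$ a bundle of pairs over the space of linear injections $V\to\mathbb R^k$. Local triviality comes from the action of $GL_k(\mathbb R)$. The base is homotopy equivalent to a Stiefel manifold and is $(l-1)$-connected. The fiber over $x\mapsto(0,-x)$ is the pair
$$(\mathbb R^k-0\times A,\ \mathbb R^k-0\times X).$$

The product of the pairs $(\mathbb R^l,\mathbb R^l-0)$ and $(V-A,V-X)$ includes into this fiber by an excision. So $S^l\wedge D$ maps to the $Q$-construction of the fiber by a homology isomorphism. In particular, the homology of the fiber pair vanishes below degree $l$. In the relative Serre spectral sequence, all terms of positive base degree therefore have total degree at least $2l$. Hence the map
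$$S^l\wedge D\to T(X|Z)_k$$
is bijective on homology in degrees below $2l-1$ and surjective in degree $2l-1$.

Both members of the fiber pair are simply connected by general position, since $l\ge3$. Hence so are $O_k(A)$, $O_k(X)$ and $T(X|Z)_k$. By the Whitehead theorem the displayed map is $(2l-1)$-connected, which proves the second assertion. By the Freudenthal theorem, $\pi_iT(X|Z)_k\to\pi_{i+1}T(X|Z)_{k+1}$ is then bijective for $i\le2(k-m)-2$. This proves the first. ∎

### 3.2. A thickening of $\widehat M^n$

**Definition 3.4.** Triangulate $M$, order its vertices, and give $M^n$ the product triangulation. The maps $M^b\to M^a$ induced by surjections $\underline a\to\underline b$ are simplicial embeddings. In particular, each diagonal $\{x_p=x_q\}$ is a subcomplex.

Let $t_{pq}:M^n\to[0,1]$ be linear on the simplices of the barycentric subdivision, with value $0$ at the vertices on this diagonal and value $1$ at the other vertices. We regard $t_{pq}$ as a function on $L$, and put $U_{pq}=\{t_{pq}<1\}\subset L$.

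**Lemma 3.5.**

1. *$t_{pq}^{-1}(0)=\Delta_{pq}$, and $t_{pq}(\phi^*z)=t_{\phi p,\phi q}(z)$ if $\phi p\neq\phi q$.*
2. *The inclusions $\Delta_G\subset U_G$, $\Delta_{\rm fat}\subset U_{\rm fat}$ and $L-U^G\subset L-\Delta^G$ are homotopy equivalences.*

*Proof.* An open simplex of the subdivision is a chain $\sigma_0<\dots<\sigma_k$ of simplices. It lies in a subcomplex $Y$ of the original triangulation exactly when all the $\sigma_i$ do. This gives the first assertion of (1). The second holds because simplicial embeddings respect barycentric subdivision.

Let $\mathrm{st}(Y)$ be the union of the open simplices with $\sigma_0\subset Y$. The operation $\mathrm{st}$ preserves unions and intersections, and $U_{pq}$ is the preimage in $L$ of $\mathrm{st}\{x_p=x_q\}$. Rescaling barycentric coordinates gives deformation retractions of $\mathrm{st}(Y)$ onto $Y$, and of $M^n-Y$ onto $M^n-\mathrm{st}(Y)$. Pulling back along the bundle $L\to M^n$ gives (2). ∎

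**Definition 3.6.** Define a compact subset of $V(n)$ by
$$W=W(n)=\bigl\{(z,(s_{pq}u_{pq}))\ \big|\ (z,u)\in\mathcal C(n),\ \ t_{pq}(z)\le s_{pq}=s_{qp}\le1\bigr\}.$$
Put $Z_{pq}=\{(z,w)\in W\mid |w_{pq}|<1\}$.

Put $g_{pq}(z)=t_{pq}(z)\,\theta(x_q-x_p)$, extended continuously by zero on $\Delta_{pq}$. Then $g_{pq}(z)=t_{pq}(z)u_{pq}$ for every $(z,u)\in\mathcal C(n)$. As $\mathcal C(n)\to L$ is onto, we obtain an embedding
$$j:L\to W,\qquad j(z)=(z,g(z)).$$

**Lemma 3.7.**

1. *$W-Z_{\rm fat}=\mathcal C(n)$, and $j^{-1}Z_{pq}=U_{pq}$.*
2. *$\phi^*W(b)\subset W(a)$. The preimage of $Z_{pq}$ in $W(b)$ is $Z_{\phi p,\phi q}$ if $\phi p\ne\phi q$, and is empty otherwise.*
3. *For every $G$, the map $j:L-U^G\to W-Z^G$ is a homotopy equivalence.*

*Proof.* Part (1) holds because $|w_{pq}|=s_{pq}$.

For (2), the image of a point with data $((z,u),s)$ has data $(\phi^*(z,u),s')$. Here $s'_{pq}=s_{\phi p,\phi q}$ if $\phi p\ne\phi q$, and $s'_{pq}=1$ otherwise. These numbers satisfy the required inequalities by Lemma 3.5(1).

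For (3), move each coordinate $w_e$ with $e\notin G$ linearly to $g_e(z)$. This only decreases $s_e$ to $t_e(z)$. It is therefore a deformation retraction of $W-Z^G$ onto the compact subset where $w_e=g_e(z)$ for all $e\notin G$. Forgetting these coordinates is a continuous bijection from that subset to $\mathcal C_G$, hence a homeomorphism. Under it, $j$ becomes the composite
$$L-U^G\subset L-\Delta^G\subset\mathcal C_G.$$
Both inclusions are homotopy equivalences, by Lemmas 3.5 and 2.3. ∎

Moving all the coordinates in the same way retracts $W$ onto $jL$ and each $Z_{pq}$ onto $jU_{pq}$. Thus $(W,Z_{\rm fat})$ is a thickening of $(\widehat M^n,\Delta_{\rm fat})$.

### 3.3. Construction of the comodule

**Definition 3.8.** Put
$$\widetilde{\mathcal{TH}}(n)=T(W),\qquad \mathcal{TH}_{pq}=T(W|Z_{pq}),\qquad \mathcal{TH}_{\rm fat}(n)=T(W|Z_{\rm fat}),$$
$$\mathcal{TH}_M(n)=\widetilde{\mathcal{TH}}(n)/\mathcal{TH}_{\rm fat}(n).$$
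A morphism $\phi$ of $\mathsf{Sur}$ acts by $\phi_*f=f\circ\phi^*$. Note that $\mathcal{TH}_{\rm fat}(n)$ is defined by this formula, rather than as a literal union.

**Proposition 3.9.** *$\widetilde{\mathcal{TH}}$, $\mathcal{TH}_{\rm fat}$ and $\mathcal{TH}_M$ are functors from $\mathsf{Sur}$ to strongly semistable rings. The ideals $\mathcal{TH}_{pq}$ satisfy Theorem 1.2(2), and the inclusion of their union into $\mathcal{TH}_{\rm fat}(n)$ is a level equivalence. Moreover,*
$$\mathcal{TH}_G=T(W|Z_G),\qquad \mathcal{TH}_M(n)=T(\mathcal C(n)),$$
*and the second equality is an equality of functors.*

*Proof.* Combine Lemmas 3.2 and 3.3 with Lemma 3.7(1) and (2), noting that $T(X|\emptyset)=*$. ∎

**Remark 3.10.** The embeddings $\phi^*\circ j$ and $j\circ\phi^*$ of $L(b)$ in $W(a)$ differ only in the coordinates $w_{pq}$ with $\phi p=\phi q$. These equal $\pm y_{\phi p}$ for the first embedding and $0$ for the second. The two are linearly isotopic in $W(a)$. So, as in [M1], the operations are Pontryagin–Thom collapses along deformed diagonal maps. Here the deformation takes place in the new coordinates.

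## 4. Atiyah duality for comodules

We first identify the spectra just constructed with Thom spectra.

**Theorem 4.1.** *$\mathcal{TH}_G$ is a model of $\Sigma^{-nK}Th(\nu^n|_{\Delta_G})$, and $\mathcal{TH}_{\rm fat}(n)$ is a model of $\Sigma^{-nK}Th(\nu^n|_{\Delta_{\rm fat}})$. The comparison maps commute with the inclusions among these spectra. Consequently $\mathcal{TH}_M(n)$ is a model of*
$$\Sigma^{-nK}Th(\nu^n)/Th(\nu^n|_{\Delta_{\rm fat}}).$$

*Proof.* Let $(Y,U,Z)$ be either $(\Delta_G,U_G,Z_G)$ or $(\Delta_{\rm fat},U_{\rm fat},Z_{\rm fat})$. Put $m=\dim V(n)=nK+\dim R(n)$.

We first show that the restriction map
$$T(W|Z)\to T(jL|jU)\tag{4.1}$$
is a $\pi_*$-isomorphism. By Lemma 3.7(3), the map $j:L-U^H\to W-Z^H$ is an isomorphism on Čech cohomology for every graph $H$. The compact sets $W-Z^H$ are closed under intersection. By Mayer–Vietoris and induction, the same conclusion holds for every finite union of them and its preimage under $j$. Both $W$ and $W-Z$ are such unions, since $W-Z_G=\bigcup_{e\in G}(W-Z_e)$. Therefore
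$$\check H^*(W,W-Z)\cong\check H^*(jL,jL-jU).$$
By Alexander duality, $D(W|Z)\to D(jL|jU)$ is a homology isomorphism. Lemma 3.3 now shows that (4.1) is a $\pi_*$-isomorphism, and that its target is a model of $\Sigma^{-m}D(jL|jU)$.

Next let $\xi=\nu^n\times R(n)$, regarded as a vector bundle over $L$, and let $\pi:\nu^n\to L$ be the projection. The map
$$\xi\to V(n),\qquad (v,w)\mapsto(v,\,w+g(\pi v)),$$
is an open embedding which restricts to $j$ on the zero section. It gives maps
$$Q(\xi|_Y,\ \xi|_Y-Y)\to Q(\xi|_U,\ \xi|_U-U)\to D(jL|jU).\tag{4.2}$$
The first is a homology isomorphism by Lemma 3.5(2), and the second is one by excision. By passing to disk and sphere bundles, we see that the left-hand space is weakly equivalent, naturally in $Y$, to
$$Th(\xi|_Y)=S^{m-nK}\wedge Th(\nu^n|_Y).$$
Applying $\Sigma^{-m}$ proves the first assertion.

All the maps used commute with inclusions of triples $(Y,U,Z)$. So the zigzag passes to the mapping cones of the inclusion of the fat triple into $(L,L,W)$. At both ends of the zigzag this inclusion induces a levelwise cofibration, and the mapping cones there are equivalent to the quotients. This proves the last assertion. ∎

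We now compare $\mathcal{TH}_M$ with $\mathcal C^\vee$. For a compact set $X\subset V$, evaluation $(f,x)\mapsto f(x)$ is a map of pairs
$$\bigl(O_k(\emptyset)\times X,\ O_k(X)\times X\bigr)\to(\mathbb R^k,\mathbb R^k-0).$$
Applying $Q$ and taking adjoints gives the map $\Phi$ in the diagram
$$T(X)\xrightarrow{\ \Phi\ }\mathrm{Map}(|\mathrm{Sing}\,X|,\mathbb S')\xleftarrow{\ \Psi\ }X^\vee.\tag{4.3}$$
The map $\Psi$ is induced by $|\mathrm{Sing}\,X|\to X$ and $\mathbb S\to\mathbb S'$. Both function spectra carry the pointwise product.

**Theorem 4.2.** *For $X=\mathcal C(n)$, diagram (4.3) is a zigzag of $\pi_*$-isomorphisms between $\mathcal{TH}_M$ and $\mathcal C^\vee$, as strongly semistable $\mathcal D_1$-comodules of rings.*

*Proof.* Evaluation commutes with concatenation and with permutation of coordinates, so $\Phi$ is a map of rings. It is natural on $\mathsf{Sur}$ because $(f\circ\phi^*)(x)=f(\phi^*x)$. The map $\Psi$ is also a natural map of rings. By Proposition 3.9, both are therefore maps of comodules with the stated ends.

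By Lemma 3.7(3) for the complete graph, $X$ is homotopy equivalent to $L-U_{\rm fat}$. This is a bundle over a finite polyhedron whose fiber is a product of spheres. Hence $X$ has the homotopy type of a finite complex. It follows that $\Psi$ is a level equivalence. It also follows, by the Freudenthal theorem, that both function spectra are strongly semistable. The spectrum $T(X)$ is strongly semistable by Lemma 3.3.

By the same lemma, it remains to show that the composite
$$\Sigma^{-m}D(X|X)\to T(X)\xrightarrow{\ \Phi\ }\mathrm{Map}(|\mathrm{Sing}\,X|,\mathbb S')$$
is a $\pi_*$-isomorphism. It is adjoint to the pairing $D(X|X)\wedge|\mathrm{Sing}\,X|_+\to\mathbb S'_m$ induced by $(v,x)\mapsto v-x$. The $i$-th homology of the target is $H^{-i}(X)$. So on homology the composite is, up to sign, the slant product
$$H_{m+i}(\mathbb R^m,\mathbb R^m-X)\to H^{-i}(X).$$
This is an isomorphism by Alexander duality. Both spectra are bounded below, so the stable Hurewicz theorem completes the proof. ∎

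Theorems 1.1 and 1.2 follow from Proposition 3.9 and Theorems 4.1 and 4.2.

## 5. The Čech resolution

The introduction of [M1] asks for a semisimplicial Čech complex of diagonals, and the paper then works with an $A_\infty$ substitute. Our model gives such a complex directly.

For a spectrum $T$, let $C^S_*(T)=\operatorname{colim}_kC_{*+k}(T_k,*)$, the colimit of singular chains along the suspension maps. For a graph $G$ with $r$ edges, let $\det G$ be the $r$-th exterior power of the free abelian group on $G$. Put
$$\check T_r(n)=\bigoplus_{\#G=r}C^S_*(\mathcal{TH}_G)\otimes\det G,$$
$$\partial(c\otimes e_1\wedge\dots\wedge e_r)=\sum_i(-1)^{i-1}c\otimes e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_r .$$
Let a morphism $\phi$ act by $\phi_*$ on chains and by $pq\mapsto\phi p\,\phi q$ on edges. An edge whose ends are identified is sent to zero.

**Proposition 5.1.** *$\check T$ is a functor from $\mathsf{Sur}$ to double complexes. The quotient map on $\check T_0$ induces a natural quasi-isomorphism $\operatorname{Tot}\check T(n)\to C^S_*(\mathcal{TH}_M(n))$.*

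*Proof.* Suppose that $\phi$ identifies the ends of an edge of $G$. Then $\phi_*$ kills $C^S_*(\mathcal{TH}_G)$ by Theorem 1.2(2), so both $\phi_*\partial$ and $\partial\phi_*$ vanish on that summand. On the other summands they agree by naturality of the Koszul differential.

At level $k$, the complex for $\partial$ splits over the singular simplices of $\widetilde{\mathcal{TH}}(n)_k$ other than the base point. The summand belonging to a simplex is the Koszul complex on the set of edges $e$ such that the simplex lies in $\mathcal{TH}_e$. It is acyclic unless that set is empty. Hence $\check T(n)$ resolves
$$C^S_*(\widetilde{\mathcal{TH}}(n))\Big/\sum_eC^S_*(\mathcal{TH}_e).$$
The $\mathcal{TH}_e$ are levelwise CW subcomplexes, and their union is level equivalent to $\mathcal{TH}_{\rm fat}(n)$. So this quotient is quasi-isomorphic to $C^S_*(\mathcal{TH}_M(n))$. ∎

Consider the morphisms $\underline{n+1}\to\underline n$ which merge two cyclically adjacent points, in their cyclic order. They are the face maps of the simplicial circle, and they induce the cofaces of Sinha's model. Restricting $\check T$ to them gives the desired semisimplicial double complex.
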